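\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathcal P}
\newcommand{\U}{\mathcal U}
\newcommand{\p}{\varphi}
\newcommand{\w}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bh}{\mathbf h}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Completely Contractive Approximation for $L_p(VN(G))$]
{Completely Contractive Approximation for Non-commutative
$L_p$-Spaces of Discrete Groups via Even Exponents}
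\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a discrete group $G$ has the approximation property of Haagerup
and Kraus, and that $1<p<\infty$. Junge and Ruan proved that $L_p(VN(G))$ has
the operator space approximation property and that, when $VN(G)$ has the QWEP,
its identity map is a point-norm limit of completely contractive finite-rank
multipliers. We give a short elementary proof of both results, which also
removes the QWEP hypothesis. It is enough to treat even integers $p$. For these
the duality map of $L_p$ is a polynomial, and so it preserves finiteness of
Fourier supports.
\end{abstract}

\maketitle

\section{Introduction}

A reflexive Banach space with the approximation property always has the metric
approximation property. This goes back to Grothendieck \cite{Gr}. Junge and
Ruan \cite{JR} found an operator space counterpart for the non-commutative
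$L_p$-spaces of a discrete group $G$. Their hypothesis is the approximation
property (AP) of Haagerup and Kraus \cite{HK}, which is enjoyed by all weakly
amenable groups and also by $\mathbb Z^2\rtimes SL(2,\mathbb Z)$. Their first
theorem concerns the operator space approximation property (OAP).

\begin{theorem}\label{T1}
For every discrete group $G$ with the AP and every $1<p<\infty$, the operator
space $L_p(VN(G))$ has the OAP.
\end{theorem}

They went on to obtain the completely contractive approximation property
(CCAP), and then to realize it by multipliers
\cite[Theorems 1.2 and 4.4]{JR}. For both steps they assumed that $VN(G)$ has
Kirchberg's quotient weak expectation property (QWEP). We prove the following
statement, which contains all three results and has no such assumption. As
usual, $1/p+1/p'=1$.

\begin{theorem}\label{T2}
Every discrete group $G$ with the AP carries a net $\{\p_\al\}$ of finitely
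supported functions such that, for each $1<p<\infty$, the finite-rank maps
\[
L_p(VN(G))\to L_p(VN(G)),\qquad \la(s)\mapsto\p_\al(s)\la(s),
\]
are eventually completely contractive and converge to the identity in the
point-norm topology. In particular, $L_p(VN(G))$ has the CCAP.
\end{theorem}

The route taken in \cite{JR} has three stages. The OAP is obtained by
approximating simultaneously on $C^*_{red}(G)$ and on the Fourier algebra, and
interpolating. The CCAP is deduced from a theorem of Junge, which under the
QWEP identifies the completely integral and the completely nuclear maps on a
non-commutative $L_p$-space. Finally, the approximating maps are averaged into
multipliers, which requires Junge's theorem on the extension of $id\otimes T$
to $L_p(VN(G\times G))$, again under the QWEP. These two theorems are quoted in
\cite{JR} without proof. Lafforgue and de la Salle \cite[\S 3]{LS} later gave
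elementary proofs of parallel results for Schur multipliers on the Schatten
classes of $\ell_2(G)$. Those do not yield Theorem \ref{T2}, because
transference bounds the Schur multiplier norm by the Fourier multiplier norm,
and the reverse bound would be needed.

Our proof uses neither of Junge's theorems, nor any lemma of \cite{JR}, and it
does not pass through the OAP. We keep the Hahn--Banach scheme of \cite{Gr} and
\cite{JR}, but apply it to scalar functions on $G$. What has to be shown is that
certain limits of coefficient functions come from the unit ball of the
Haagerup--Kraus predual $Q(G)$. When $p$ is even, we do this by minimizing one
convex function, using the inequalities of H\"older and Clarkson. The other
exponents follow from the Riesz--Thorin theorem.

The separate devices are not new. The AP is applied as in \cite{HK}, by placing
a coefficient functional in $Q(G)$. Our limits along an ultrafilter are a
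rudimentary form of the ultraproduct methods of Junge \cite{Ju}, and the
minimization is the textbook way of representing a functional on a uniformly
convex space. The polynomial form of the duality map at even exponents is
familiar from the Hardy--Littlewood majorant problem. See Fournier \cite{Fo} for
its effect on Fourier supports, and Arhancet \cite{Ar} for a non-commutative
application to contractive projections.

Notation and standard facts are collected in \S 2. The main step, Proposition
\ref{P3}, holds for all discrete groups and occupies \S 3. The two theorems are
deduced in \S 4, and \S 5 records a consequence for the local structure,
together with an example.

\section{Preliminaries}

An operator space $V$ has the \emph{CCAP} if $id_V$ is a point-norm limit of
finite-rank complete contractions. It has the \emph{OAP} if there are bounded
finite-rank maps $T_\al$ on $V$ with $id\otimes T_\al\to id$ in the point-norm
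topology of $K(\ell_2)\otimes_{\min}V$.

Throughout, $G$ is a discrete group, $\la$ is its left regular representation,
and $\tau$ is the canonical trace on $VN(G)$. We write $A_c(G)$ for the finitely
supported functions on $G$, and $\de_s$ for the indicator function of $\{s\}$.
The space $M_0A(G)$ consists of the functions $\p$ for which
$\la(s)\mapsto\p(s)\la(s)$ extends to a normal completely bounded map on
$VN(G)$, and $\|\p\|_{M_0A}$ is the cb-norm of this map. It contains $A_c(G)$,
and $\|\de_s\|_{M_0A}=\|1\|_{M_0A}=1$. Its predual $Q(G)$ is the norm closed
linear span of the point evaluations in $M_0A(G)^*$. Following \cite{HK}, we say
that $G$ has the \emph{AP} if the constant function $1$ belongs to the
$\sigma(M_0A(G),Q(G))$-closure of $A_c(G)$. In that case
\begin{equation}\label{AP}
\w\in Q(G)\ \text{ and }\ \w(\de_s)=0\ \text{ for all } s\in G
\quad\Longrightarrow\quad \w(1)=0.
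\end{equation}

Let $N=B(\ell_2)\overline\otimes VN(G)$, with the trace $\tr=\Tr\otimes\tau$,
and let $\|\cdot\|_p$ be the norm of $L_p(N)$. We use freely the duality
$L_p(N)^*=L_{p'}(N)$ for $p<\infty$, H\"older's inequality and the
Riesz--Thorin theorem (see \cite{PX}). We also need Clarkson's inequality
\begin{equation}\label{Cl}
\Big\|\frac{a+b}2\Big\|_p^p+\Big\|\frac{a-b}2\Big\|_p^p
\le\frac{\|a\|_p^p+\|b\|_p^p}2\qquad(2\le p<\infty).
\end{equation}
It follows by interpolation, since $(a,b)\mapsto\frac12(a+b,a-b)$ has norm
$2^{-1/2}$ on $L_2(N\oplus N)$ and norm $1$ on $N\oplus N$.

Denote by $\PP\subseteq N$ the $*$-algebra of finite sums
$x=\sum_s x(s)\otimes\la(s)$ in which each matrix $x(s)$ has only finitely many
non-zero entries. The \emph{support} of $x$ is the set $\{s: x(s)\ne0\}$. The
algebra $\PP$ is weak$^*$ dense in $N$ and norm dense in $L_p(N)$ for
$p<\infty$. For $x,y\in\PP$, $\p\in M_0A(G)$ and $1\le p\le\infty$, put
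\[
\langle x,y\rangle=\tr(y^*x)=\sum_s\Tr\big(y(s)^*x(s)\big),\qquad
M_\p x=\sum_s\p(s)\,x(s)\otimes\la(s),
\]
and
\begin{equation}\label{norm}
\|\p\|_{(p)}=\sup\big\{|\langle M_\p x,y\rangle| :\
x,y\in\PP,\ \|x\|_p\le1,\ \|y\|_{p'}\le1\big\}.
\end{equation}
By duality and density (Kaplansky's theorem if $p=1$), this is the norm of
$M_\p$ on $(\PP,\|\cdot\|_p)$.

We give $L_p(VN(G))$ its canonical operator space structure, as in \cite{JR}.
All that we need to know about this structure is Pisier's formula
\[
\|T\|_{cb}=\sup_n\big\|id\otimes T:
L_p(M_n\otimes VN(G))\to L_p(M_n\otimes VN(G))\big\|
\]
for a linear map $T$ on $L_p(VN(G))$ (see \cite[Lemma 1.7]{Pi} and
\cite[\S 1.1]{LS}). Thus, for $1<p<\infty$, the number $\|\p\|_{(p)}$ is the
cb-norm of $\la(s)\mapsto\p(s)\la(s)$ on $L_p(VN(G))$. The next lemma is well
known.

\begin{lemma}\label{L2}
If $\p\in M_0A(G)$, $2\le p<\infty$ and $p'\le r\le p$, then
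\[
\|\p\|_{(r)}\le\|\p\|_{(p)}\le\|\p\|_{M_0A}.
\]
\end{lemma}

\begin{proof}
Conjugating every entry of every $x(s)$ defines a conjugate-linear
$*$-automorphism $x\mapsto\bar x$ of $\PP$. It is implemented by complex
conjugation on $\ell_2\otimes\ell_2(G)$ and preserves all the $L_p$-norms. Since
$\langle M_\p x,y\rangle=\langle M_\p\bar y,\bar x\rangle$, formula
\eqref{norm} gives $\|\p\|_{(q)}=\|\p\|_{(q')}$ for $1\le q\le\infty$.
In particular, $M_\p$ extends with norm at most $\|\p\|_{M_0A}$ to $L_1(N)$, as
it does normally to $N$. The extensions are compatible, because both multiply
Fourier coefficients by $\p$. Interpolation between $1$ and $\infty$ gives the
second inequality, and interpolation between $p'$ and $p$ gives the first.
\end{proof}

\section{Coefficient Functions for $L_p(VN(G))$}

In this section $p\ge2$ is an even integer and $G$ is arbitrary. We study the
functions $f:G\to\C$ which satisfy
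\begin{equation}\label{dual}
\Big|\sum_s f(s)\p(s)\Big|\le\|\p\|_{(p)}\qquad\text{for all }\p\in A_c(G).
\end{equation}
Examples are the \emph{coefficient functions}
$c_{x,y}(s)=\langle M_{\de_s}x,y\rangle$, where $x,y\in\PP$, $\|x\|_p\le1$ and
$\|y\|_{p'}\le1$. Let $C$ be the set of these functions.

\begin{lemma}\label{L31}
Every $f$ satisfying \eqref{dual} is the pointwise limit of a net in $C$.
\end{lemma}

\begin{proof}
The set $C$ is balanced. It is convex because, for $0\le t\le1$, we have
$tc_{x_1,y_1}+(1-t)c_{x_2,y_2}=c_{x,y}$ with the block diagonal elements
\[
x=t^{1/p}x_1\oplus(1-t)^{1/p}x_2,\qquad y=t^{1/p'}y_1\oplus(1-t)^{1/p'}y_2.
\]
The dual of $\C^G$, with the topology of pointwise convergence, is $A_c(G)$. If
$f$ were outside the closure of $C$, the Hahn--Banach theorem would therefore
give $\p\in A_c(G)$ with
\[
\Big|\sum_s f(s)\p(s)\Big|>\sup_{c\in C}\Big|\sum_s c(s)\p(s)\Big|
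=\|\p\|_{(p)}.\qedhere
\]
\end{proof}

Since $p$ is even, the duality map of $L_p(N)$ is the polynomial
\[
Jz=z(z^*z)^{p/2-1}.
\]
It maps $\PP$ into $\PP$ and has the following properties.

\begin{lemma}\label{L32}
Let $z,h\in\PP$ and $R=\max\{\|z\|_p,\|h\|_p\}$.
\begin{itemize}
\item[(1)] If $z$ is supported in $F$, then $Jz$ is supported in
$F(F^{-1}F)^{p/2-1}$.
\item[(2)] $\|Jz\|_{p'}\le\|z\|_p^{p-1}$ and
$\|Jz-Jh\|_{p'}\le(p-1)R^{p-2}\|z-h\|_p$.
\item[(3)] $\|z+h\|_p^p\le\|z\|_p^p+p\re\langle h,Jz\rangle
+2^pR^{p-2}\|h\|_p^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The element $Jz=zz^*z\cdots z^*z$ is a product of $p-1$ factors, which gives
(1). As $1/p'=(p-1)/p$, (2) follows from H\"older's inequality, changing one
factor at a time for the second estimate. For (3), expand
$\|z+h\|_p^p=\tr\big(((z+h)^*(z+h))^{p/2}\big)$ into $2^p$ terms. By the trace
property, the terms with exactly one factor $h$ or $h^*$ add up to
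$p\re\langle h,Jz\rangle$. By H\"older's inequality, each term with two or more
such factors has modulus at most $R^{p-2}\|h\|_p^2$.
\end{proof}

We come to the main step. Lemma \ref{L31} writes $f$ as a limit of functions
$c_{x_i,y_i}$, with no control on the supports of the $y_i$. We shall replace
the $y_i$ by elements $Jz_i$ whose supports lie in a finite set independent of
$i$.

\begin{proposition}\label{P3}
If $f$ satisfies \eqref{dual}, then there is $\w\in Q(G)$ such that
$\|\w\|\le1$ and $\w(\de_s)=f(s)$ for all $s\in G$.
\end{proposition}

\begin{proof}
Take a net $\{c_{x_i,y_i}\}_{i\in I}$ in $C$ converging pointwise to $f$, and an
ultrafilter $\U$ on $I$ containing all the tails. For families
$\mathbf a=(a_i)$ and $\mathbf b=(b_i)$ in $\PP$, bounded in $L_p(N)$ and in
$L_{p'}(N)$ respectively, write
\[
\|\mathbf a\|_p=\lim_\U\|a_i\|_p,\qquad
\|\mathbf b\|_{p'}=\lim_\U\|b_i\|_{p'},\qquad
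\langle\mathbf a,\mathbf b\rangle=\lim_\U\langle a_i,b_i\rangle.
\]
Let $J$ and $M_\p$ act on families term by term. H\"older's inequality,
\eqref{Cl} and the estimates of Lemmas \ref{L2} and \ref{L32} pass to the limit.
For $\bx=(x_i)$ and $\by=(y_i)$ we have $\|\bx\|_p\le1$, $\|\by\|_{p'}\le1$ and
\begin{equation}\label{f}
f(s)=\langle M_{\de_s}\bx,\by\rangle\qquad(s\in G).
\end{equation}

Let $E$ be the vector space of those $L_p$-bounded families $\bz=(z_i)$ in $\PP$
for which the union of the supports of the $z_i$ is finite. Put
\[
\Phi(\bz)=\|\bz\|_p^p-p\re\langle\bz,\by\rangle,\qquad
m=\inf_{\bz\in E}\Phi(\bz).
\]
If $r=\|\bz\|_p>1$, then $\Phi(\bz)-\Phi(\bz/r)\ge r^p-1-p(r-1)\ge0$. Hence
$m\ge-p$, and there is a sequence $\bz_n\in E$ with $\|\bz_n\|_p\le1$ and
$\Phi(\bz_n)\to m$. Since $\Phi(\frac12(\bz_n+\bz_k))\ge m$, Clarkson's
inequality gives
\begin{equation}\label{Cauchy}
\Big\|\frac{\bz_n-\bz_k}2\Big\|_p^p
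\le\frac{\Phi(\bz_n)+\Phi(\bz_k)}2-m\longrightarrow0
\qquad(n,k\to\infty).
\end{equation}
Next, let $\bh\in E$ with $\|\bh\|_p\le1$, let $0<t\le1$, and let $\zeta\in\C$
with $|\zeta|=1$. By Lemma \ref{L32}(3),
\[
m\le\Phi(\bz_n+t\zeta\bh)
\le\Phi(\bz_n)+pt\re\big(\zeta\langle\bh,J\bz_n-\by\rangle\big)+2^pt^2.
\]
Minimizing over $\zeta$, we find
$p\,|\langle\bh,J\bz_n-\by\rangle|\le(\Phi(\bz_n)-m)/t+2^pt$.
Letting first $n\to\infty$ and then $t\to0$, we obtain
\begin{equation}\label{EL}
\lim_n\langle\bh,J\bz_n\rangle=\langle\bh,\by\rangle.
\end{equation}

Now define linear functionals on $M_0A(G)$ by
\[
\w_n(\p)=\langle M_\p\bx,J\bz_n\rangle.
\]
By Lemma \ref{L32}(1), all the terms of the family $J\bz_n$ are supported in one
finite set $F_n$. Thus $\w_n(\p)=\sum_{s\in F_n}\p(s)\w_n(\de_s)$, and so
$\w_n\in Q(G)$. We have $\|M_\p\bx\|_p\le\|\p\|_{M_0A}$ by Lemma \ref{L2}, so
that Lemma \ref{L32}(2) yields
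\[
\|\w_n\|\le1,\qquad\|\w_n-\w_k\|\le(p-1)\|\bz_n-\bz_k\|_p.
\]
By \eqref{Cauchy}, the $\w_n$ converge in norm to some $\w\in Q(G)$ with
$\|\w\|\le1$. Finally, the family $\bh=M_{\de_s}\bx$ is supported in $\{s\}$, so
it belongs to $E$, and $\|\bh\|_p\le1$. By \eqref{EL} and \eqref{f},
\[
\w(\de_s)=\lim_n\langle M_{\de_s}\bx,J\bz_n\rangle
=\langle M_{\de_s}\bx,\by\rangle=f(s).\qedhere
\]
\end{proof}

\section{Completely Contractive Multipliers on $L_p(VN(G))$}

\begin{proof}[Proof of Theorem \ref{T2}]
For an integer $k\ge1$, consider the absolutely convex set
\[
B_k=\{\p\in A_c(G):\ \|\p\|_{(2k)}\le1\}.
\]
We claim that the constant function $1$ lies in its pointwise closure. If not,
the Hahn--Banach theorem in $\C^G$ gives a finitely supported function $f$ with
\[
\sup_{\p\in B_k}\Big|\sum_sf(s)\p(s)\Big|\le1<\Big|\sum_sf(s)\Big|.
\]
Then $f$ satisfies \eqref{dual} for the exponent $2k$. Let $\w$ be given by
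Proposition \ref{P3}. The functional $\p\mapsto\w(\p)-\sum_sf(s)\p(s)$ belongs
to $Q(G)$ and vanishes at every $\de_s$. Since $G$ has the AP, it vanishes at
$1$ by \eqref{AP}. Hence $|\sum_sf(s)|=|\w(1)|\le1$, and this contradiction
proves the claim.

Direct the pairs $\al=(F,k)$, where $F\subseteq G$ is finite and $k\ge1$, by
increasing both entries. By the claim we can choose $\p_\al\in B_k$ with
$|\p_\al-1|<1/k$ on $F$. Then $\p_\al\to1$ pointwise.

Now let $1<p<\infty$, and let $T_\al$ be the finite-rank map
$\la(s)\mapsto\p_\al(s)\la(s)$ on $L_p(VN(G))$. As soon as
$2k\ge\max\{p,p'\}$, Lemma \ref{L2} gives
\[
\|T_\al\|_{cb}=\|\p_\al\|_{(p)}\le\|\p_\al\|_{(2k)}\le1.
\]
These complete contractions converge to the identity on the dense subspace
spanned by $\la(G)$, and hence on all of $L_p(VN(G))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The maps $id\otimes T_\al$ are eventually contractive on
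$K(\ell_2)\otimes_{\min}L_p(VN(G))$. They converge to the identity on elementary
tensors, and therefore on the whole space.
\end{proof}

\section{Local Structure and an Example}

Junge, Nielsen, Ruan and Xu \cite{JNRX} proved the following (see
\cite[\S 5]{JR} for this formulation and for the definitions). Let $R$ be a von
Neumann algebra with the QWEP and with separable predual, and let $1<p<\infty$.
If the identity of $L_p(R)$ is a point-norm limit of finite-rank maps with
uniformly bounded cb-norms, then $L_p(R)$ is a $\mathcal{COL}_p$ space with a
completely bounded Schauder basis. Together with Theorem \ref{T2}, this gives
\cite[Theorem 5.1]{JR} by the same deduction as in that paper.

\begin{corollary}
Suppose that the countable discrete group $G$ has the AP and that $VN(G)$ has
the QWEP. Then for each $1<p<\infty$, $L_p(VN(G))$ is a $\mathcal{COL}_p$ space
with a completely bounded Schauder basis.
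\end{corollary}

Here the QWEP serves only to apply \cite{JNRX}, and our argument does not remove
it from the corollary. For the groups listed in \cite[\S 5]{JR}, the QWEP can be
verified through residual finiteness. No such verification is now needed for
the CCAP.

\begin{example}
Ozawa \cite{Oz} showed that every word-hyperbolic group $G$ is weakly amenable,
so $G$ has the AP by \cite{HK}. By Theorem \ref{T2}, $L_p(VN(G))$ has the CCAP
for all $1<p<\infty$. This includes the non-sofic hyperbolic group of Sandhu and
Thom \cite{ST}, which is not residually finite.
\end{example}

\end{document}
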